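\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,vmargin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\title{Equivariant Smoothings of Persson Surfaces and\\ Canonical Maps of Degree 17, 19, 21, 22 and 23}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
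For each integer $d$ with $16\leq d\leq 24$, we construct a smooth complex surface of general type with $p_g=3$, $q=0$ and $K^2=d$ whose canonical map is a finite morphism of degree $d$ onto the plane. The degrees $17$, $19$, $21$, $22$ and $23$ are new. Combined with earlier examples, they show that every positive integer up to $24$ is the degree of the canonical map of a surface.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth complex projective surface of general type whose canonical map
\[\varphi_S\colon S\dashrightarrow\PP^{p_g(S)-1}\]
has a two-dimensional image, and let $d$ be the degree of $\varphi_S$ onto this image. By a theorem of Beauville \cite{Beauville}, we have $d\leq 36$. Mendes Lopes and Pardini \cite{MLP} ask whether every integer between $2$ and $36$ occurs.

Examples with $d\leq 9$ have long been known (see \cite{MLP}), and Persson \cite{Persson} found one with $d=16$. The other values are more recent. The degrees $10$, $11$ and $14$ can be found in \cite{FG}, the degrees $12$, $13$, $15$ and $18$ in \cite{Fallucca}, the degree $20$ in \cite{Bin}, the degree $24$ in \cite{Rito24}, the degree $32$ in \cite{GPR}, and the degrees $27$ and $36$ in \cite{Rito36}. To our knowledge, no other value has been realized. We fill all the gaps below $24$.

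\begin{theorem}\label{thm:main}
For every integer $d$ such that $16\leq d\leq 24$, there exists a smooth complex projective surface $S$ with
\[p_g(S)=3,\qquad q(S)=0,\qquad K_S^2=d,\]
whose canonical bundle is ample and generated by its global sections. The canonical map of $S$ is thus a finite morphism $S\to\PP^2$ of degree $d$.
\end{theorem}

This answers the question of Mendes Lopes and Pardini for $d\leq 24$. It does not answer it in full: we prove nothing about the degrees $25$, $26$, $28$ to $31$ and $33$ to $35$.

We start from a Persson surface $X$, that is, a Galois cover of $\PP^2$ with group $G\simeq(\Z/2\Z)^4$ branched along eight lines. When the lines are tangent to a conic, this conic splits in $X$ into sixteen rational curves of self-intersection $-4$, and eight of them are pairwise disjoint. We contract $k$ of these eight curves and smooth the resulting singular points. This raises $K^2$ from $16$ to $16+k$ and creates no base point. For $k\geq 2$, the space which contains the obstructions to the smoothing is nonzero. We therefore choose the lines so that a Klein four-group $V$ acts on $X$ and preserves \emph{each} of the eight curves. The isotypic decomposition of the obstruction space under $V$ does not contain the trivial character, so equivariant smoothings exist for every $k$.

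Smoothing singularities of the type studied by Wahl \cite{Wahl} in order to construct surfaces of general type is the method of Lee and Park \cite{LP}, and the vanishing criterion of \S\ref{sec:smoothing} is an equivariant version of the one they use. The local model, a singular point of type $\frac14(1,1)$ with an action of $V$, is familiar from Burniat surfaces and from Catanese's singular bidouble covers \cite{Catanese}. The decomposition of differential forms under $G$ is a special case of results of Pardini \cite{Pardini}. What is new here is the configuration of curves on $X$ together with its symmetry, and the consequence for the canonical degree.

Here is the plan of the article. After describing the local model (\S\ref{sec:prelim}), we construct $X$ and compute its cohomology using the action of $G$ (\S\ref{sec:G}). We then study the action of $V$ (\S\ref{sec:V}), construct the smoothings (\S\ref{sec:smoothing}) and deduce Theorem~\ref{thm:main} (\S\ref{sec:degree}). The notations are collected in \S\ref{sec:notations}.

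\section{Preliminaries}\label{sec:prelim}

We recall how differential forms and vector fields behave when a rational curve of self-intersection $-4$ is contracted. We then give a condition under which the resulting singular point can be smoothed compatibly with a group action. We write $T_Y$ for the sheaf of derivations of a surface $Y$, and $\omega_Y$ for its dualizing sheaf.

\subsection{Contraction of a rational curve of self-intersection $-4$}

Let $X$ be a smooth projective surface, and let $C_1,\dots,C_k$ be disjoint smooth rational curves on $X$ with $C_j^2=-4$. We denote their union by $E$. By \cite{Artin}, there is a morphism $\rho\colon X\to Y$ onto a normal projective surface which contracts each $C_j$ to a rational singular point $P_j$ and is an isomorphism elsewhere. The analytic germ $(Y,P_j)$ is the quotient of $(\C^2,0)$ by the group $\mu_4$ acting by scalars, and its resolution is a neighbourhood of the zero section in the total space of $\cO_{\PP^1}(-4)$ (see \cite{Brieskorn}). We denote by $z_1,z_2$ the coordinates on $\C^2$. As the singularities are rational,
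\begin{equation}\label{eq:rational}
\rho_*\omega_X=\omega_Y\qquad\text{and}\qquad H^i(Y,\cO_Y)=H^i(X,\cO_X).
\end{equation}

\begin{lemma}\label{lem:omega}
Let $\mathfrak m$ be the maximal ideal of $P_j$. Restriction to $C_j$ induces an isomorphism
\[\omega_{Y,P_j}/\mathfrak m\,\omega_{Y,P_j}\simeq H^0(C_j,\omega_X|_{C_j}),\]
and the left hand side has the basis $z_1^2\,dz$, $z_1z_2\,dz$, $z_2^2\,dz$, where $dz=dz_1\wedge dz_2$.
\end{lemma}

\begin{proof}
The local sections of $\omega_Y$ are the $\mu_4$-invariant forms $f\,dz$, that is, those for which every monomial of $f$ has degree $\equiv2\bmod4$. The submodule $\mathfrak m\,\omega_Y$ consists of those with no term of degree~$2$. In the coordinates $a=z_1^4$ and $b=z_2/z_1$ on the resolution, $C_j$ is given by $a=0$, and the three forms of the statement become $\frac14b^r\,da\wedge db$ for $r=0,1,2$. They restrict to a basis of the sections of $\omega_X|_{C_j}\simeq\cO_{\PP^1}(2)$.
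\end{proof}

\begin{lemma}\label{lem:tangent}
There is a canonical isomorphism $H^2(Y,T_Y)\simeq H^2(X,T_X(-\log E))$.
\end{lemma}

\begin{proof}
This is well known (see \cite{LP}). By the Leray spectral sequence, it is enough to check that $\rho_*T_X(-\log E)=T_Y$ and $R^1\rho_*T_X(-\log E)=0$. Near $P_j$, the sections of $T_Y$ are the $\mu_4$-invariant vector fields on $\C^2$. They are generated over $\cO_Y$ by the linear vector fields, which lift to the resolution and are tangent to $C_j$. This gives the first equality. On the total space $p\colon U\to\PP^1$ of $\cO_{\PP^1}(-4)$, we have an exact sequence
\[0\to\cO_U\to T_U(-\log C_j)\to p^*\cO_{\PP^1}(2)\to0.\]
Since $p_*\cO_U=\bigoplus_{m\geq0}\cO_{\PP^1}(4m)$, the two outer terms have no $H^1$. This gives the second equality.
\end{proof}

\subsection{An equivariant smoothing of the singular point}

The three quadratic forms
\begin{equation}\label{eq:veronese}
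(u_1,u_2,u_3)=\bigl(z_1^2-z_2^2,\ \sqrt{-1}\,(z_1^2+z_2^2),\ 2z_1z_2\bigr)
\end{equation}
identify $\C^2/\{\pm1\}$ with the cone $u_1^2+u_2^2+u_3^2=0$, on which a generator of $\mu_4$ acts by $u\mapsto-u$. Hence $\C^2/\mu_4$ is the fibre $t=0$ of the flat family
\begin{equation}\label{eq:model}
\C^3/\{\pm1\}\to\C,\qquad u\mapsto t=u_1^2+u_2^2+u_3^2.
\end{equation}
The group $SL_2(\C)/\{\pm1\}$ acts on $u$ through $SO_3(\C)$. Its action on $\C^2/\mu_4$ therefore extends to this family and fixes $t$.

\begin{lemma}\label{lem:local}
Let $V\simeq(\Z/2\Z)^2$ act on $X$, preserving each $C_j$. Assume that $V$ acts faithfully on $C_j$, and with determinant $1$ on $H^0(C_j,\omega_X|_{C_j})$. Then the germ $(Y,P_j)$ can be identified with $\C^2/\mu_4$ in such a way that $V$ acts through a homomorphism $V\to SL_2(\C)/\{\pm1\}$. In particular, the action extends to the family \eqref{eq:model} and fixes $t$.
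\end{lemma}

\begin{proof}
A punctured neighbourhood of $0$ in $\C^2$ is the universal cover of a punctured neighbourhood of $P_j$. So the lifts of the elements of $V$ form a finite group of automorphisms of $(\C^2,0)$, which is an extension of $V$ by $\mu_4$. We choose the coordinates $z_1,z_2$ so that this group acts linearly. The subgroup $\mu_4$ still acts by scalars.

Let $M\in GL_2(\C)$ be a lift of an element $v\neq1$. It is not a scalar, as $v$ acts nontrivially on $C_j$, and $M^2\in\mu_4$. Its eigenvalues are thus opposite, and $(\det M)^4=1$. By Lemma~\ref{lem:omega}, $v$ acts on $H^0(C_j,\omega_X|_{C_j})$ by $(\det M)\operatorname{Sym}^2M$, whose determinant is $(\det M)^6$. The assumption now gives $\det M=\pm1$. After multiplying $M$ by $\sqrt{-1}$ if necessary, we have $\det M=1$. A lift of determinant $1$ is unique up to sign, so these lifts define the required homomorphism.
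\end{proof}

\section{Action of $G$ on the cohomology of a Persson surface}\label{sec:G}

In this section we define the surface $X$ and decompose its functions and its $1$-forms under the Galois group $G$. We then exhibit eight disjoint rational curves on $X$.

\subsection{Construction of $X$}

Let $Q\subset\PP^2$ be the conic $x_1^2+x_2^2+x_3^2=0$. Let $V$ be the group of diagonal $3\times3$ matrices with entries $\pm1$ and determinant $1$; it preserves $Q$. We fix a primitive cube root of unity $\zeta$ and set
\[\ell_0=x_1+\zeta x_2+\zeta^2x_3,\qquad\ell_1=x_1+\zeta^2x_2+\zeta x_3.\]
These forms define the tangent lines to $Q$ at $[1:\zeta:\zeta^2]$ and $[1:\zeta^2:\zeta]$. Put $I=V\times\F_2$, which we regard as a vector space of dimension $3$ over $\F_2$. For $i=(v,j)\in I$, let $\ell_i=\ell_j\circ v$ and let $L_i$ be the line $\ell_i=0$. The lines $L_i$ are tangent to $Q$ at eight distinct points $p_i$. In particular, no three of them are concurrent.

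Let $\cA$ be the group of affine functions $c\colon I\to\F_2$, and denote by $|c|$ the number of $i$ such that $c(i)=1$. The group $\cA$ consists of $0$, of the constant function $\one$, for which $|\one|=8$, and of fourteen functions with $|c|=4$. In the ring
\[\C[x_1,x_2,x_3][y_i:i\in I]/(y_i^2-\ell_i),\]
graded by $\deg x_r=1$ and $\deg y_i=\frac12$, we put $y^c=\prod_{c(i)=1}y_i$. We consider the graded subring
\[R=\bigoplus_{c\in\cA}\C[x_1,x_2,x_3]\,y^c,\]
and we set $X=\Proj R$. The group $G=\Hom(\cA,\{\pm1\})$ acts by $y^c\mapsto g(c)y^c$, and the quotient map $\pi\colon X\to\PP^2$ is finite of degree $16$. For $i\in I$, we define $g_i\in G$ by $g_i(c)=(-1)^{c(i)}$. We also set
\[G_0=\{g\in G\mid g(\one)=1\}.\]
This subgroup has order $8$ and contains none of the $g_i$.

\subsection{Isotypic decomposition of $\pi_*\cO_X$ and $\pi_*\Omega^1_X$}

\begin{proposition}[Persson]\label{prop:persson}
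The surface $X$ is smooth and connected, with $\omega_X\simeq\pi^*\cO(1)$, $K_X^2=16$ and $q(X)=0$. A basis of $H^0(X,\omega_X)$ is given by the forms
\begin{equation}\label{eq:forms}
\frac{x_r\,\Omega}{y^{\one}}\quad(r=1,2,3),\qquad\Omega=x_1\,dx_2\wedge dx_3+x_2\,dx_3\wedge dx_1+x_3\,dx_1\wedge dx_2.
\end{equation}
In particular, $\omega_X$ is ample and globally generated, and $\pi$ is the canonical map.
\end{proposition}

\begin{proof}
If $i\neq j$, the map $\cA\to\F_2^2$, $c\mapsto(c(i),c(j))$, is onto. Over a small neighbourhood of $L_i\cap L_j$, the other forms $\ell_m$ have holomorphic square roots, so $X$ consists there of four copies of the cover $(y_i,y_j)\mapsto(y_i^2,y_j^2)$. In the same way, near any other point of $L_i$, it consists of eight copies of the double cover branched along $L_i$. Elsewhere, $\pi$ is unramified. Thus $X$ is smooth, and the ramification divisor is the divisor of $y^{\one}$. Consequently $\Omega/y^{\one}$ trivializes $\omega_X\otimes\pi^*\cO(-1)$.

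The isotypic decomposition under $G$ is
\[\pi_*\cO_X=\bigoplus_{c\in\cA}\cO(-|c|/2)=\cO\oplus\cO(-2)^{\oplus14}\oplus\cO(-4).\]
It gives $h^0(\cO_X)=1$, $h^1(\cO_X)=0$ and $H^0(X,\pi^*\cO(1))=H^0(\PP^2,\cO(1))$.
\end{proof}

\begin{proposition}\label{prop:H2}
We have $H^2(X,T_X)=0$.
\end{proposition}

\begin{proof}
By Serre duality, we must show that $H^0(X,\Omega^1_X\otimes\pi^*\cO(1))=0$. For $c\in\cA$, let $D_c$ be the union of the lines $L_i$ with $c(i)=1$. The local description of $\pi$ and the relation $dy_i=\frac12y_i\,d\ell_i/\ell_i$ give the isotypic decomposition (see also \cite{Pardini})
\[\pi_*\Omega_X^1=\bigoplus_{c\in\cA}\Omega^1_{\PP^2}(\log D_c)(-|c|/2).\]
After twisting by $\cO(1)$, the term $c=0$ contributes $H^0(\PP^2,\Omega^1_{\PP^2}(1))=0$. If $c\neq0$, the integer $m=1-|c|/2$ is negative, and in the residue sequence
\[0\to\Omega^1_{\PP^2}(m)\to\Omega^1_{\PP^2}(\log D_c)(m)\to\bigoplus_{c(i)=1}\cO_{L_i}(m)\to0\]
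the two outer terms have no nonzero section.
\end{proof}

\subsection{The curves above the conic}

\begin{proposition}\label{prop:curves}
The inverse image $\pi^{-1}(Q)$ is the union of sixteen distinct curves $C_g=g(C)$, $g\in G$, each of which is mapped isomorphically onto $Q$. They satisfy $C_g^2=-4$, and the restriction map
\begin{equation}\label{eq:restriction}
H^0(X,\omega_X)\to H^0(C_g,\omega_X|_{C_g})
\end{equation}
is bijective. The eight curves $C_g$ with $g\in G_0$ are pairwise disjoint.
\end{proposition}

\begin{proof}
We parametrize $Q$ by the quadratic forms \eqref{eq:veronese}. As $L_i$ is tangent to $Q$, the form $\ell_i$ becomes the square of a linear form $\lambda_i(z_1,z_2)$, which vanishes only at $p_i$. The substitution $y_i=\lambda_i$ defines a section of $\pi$ over $Q$. We call its image $C$.

Suppose that $C$ and $g(C)$ meet above a point $p\in Q$. Then $g(c)=1$ for every $c$ such that $y^c$ does not vanish at the point of $C$ above $p$. If $p$ is none of the $p_i$, this holds for all $c$, and $g=1$. If $p=p_i$, it holds for all $c$ with $c(i)=0$, and $g\in\{1,g_i\}$. Hence the sixteen curves $C_g$ are distinct, so they exhaust $\pi^{-1}(Q)$. Since $g_i\notin G_0$, those with $g\in G_0$ are pairwise disjoint.

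Finally, $K_X\cdot C_g=\deg Q=2$, so $C_g^2=-4$ by adjunction. The map \eqref{eq:restriction} is the restriction of linear forms to the smooth conic $Q$, which is bijective.
\end{proof}

\section{Action of $V$ on the obstruction space}\label{sec:V}

We now lift $V$ to a group of automorphisms of $X$ which preserves each of the eight disjoint curves. We compute its action on $H^0(X,\omega_X)$, and deduce its action on the space $H^2(Y,T_Y)$ attached to a contraction of some of these curves.

\subsection{Lifting of $V$ to $X$}

An element $v\in V$ acts on the ring $R$ by $x\mapsto vx$ and $y_{(w,j)}\mapsto y_{(wv,j)}$. Indeed, this permutation of $I$ is a translation, so it preserves $\cA$. Let $\widetilde G$ be the group of graded automorphisms of $R$ generated by these and by $G$. We have an exact sequence
\[1\to G\to\widetilde G\to V\to1.\]
The group $\widetilde G$ permutes the sixteen curves $C_g$, and $G$ permutes them simply transitively. The stabilizer of $C$ in $\widetilde G$ is therefore mapped isomorphically onto $V$. \emph{From now on, $V$ acts on $X$ through this stabilizer.}

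\begin{lemma}\label{lem:stable}
For every $g\in G_0$, the group $V$ preserves $C_g$ and acts faithfully on it.
\end{lemma}

\begin{proof}
As $G$ is abelian, the action of $\widetilde G$ on $G$ by conjugation factors through $V$. It is dual to the action of $V$ on $\cA$ by translations. A translate of an affine function $c$ is equal to $c$ or to $c+\one$, and each $g\in G_0$ takes the same value on these two functions. So $G_0$ is central in $\widetilde G$, and $v(C_g)=g(v(C))=C_g$. The action on $C_g$ is faithful because the action on $Q$ is.
\end{proof}

\subsection{Action of $V$ on $H^0(X,\omega_X)$}

We denote by $W$ the direct sum of the three nontrivial characters of $V$. This representation is self-dual, has determinant $1$, and satisfies $W^V=0$.

\begin{proposition}\label{prop:W}
The $V$-module $H^0(X,\omega_X)$ is isomorphic to $W$. So is $H^0(C_g,\omega_X|_{C_g})$ for every $g\in G_0$.
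\end{proposition}

\begin{proof}
The linear forms $x_1,x_2,x_3$ span a copy of $W$, and $\Omega$ is invariant because $V\subset SL_3(\C)$. In view of \eqref{eq:forms}, it remains to show that $y^{\one}$ is invariant. Each $v\in V$ multiplies it by a sign $\varepsilon(v)$.

The $V$-invariant quadratic forms
\[q_0=x_1^2+\zeta^2x_2^2+\zeta x_3^2,\qquad q_1=x_1^2+\zeta x_2^2+\zeta^2x_3^2\]
vanish at $[1:\zeta:\zeta^2]$ and at $[1:\zeta^2:\zeta]$ respectively. Each of them thus cuts out on $Q$ the four points of the corresponding orbit. On $C$, the sections $y^{\one}=\prod_i\lambda_i$ and $q_0q_1$ of $\pi^*\cO(4)$ hence have the same divisor. So $y^{\one}=\kappa\,q_0q_1$ on $C$ for some constant $\kappa\neq0$. As $v$ preserves $C$, we also have $\varepsilon(v)y^{\one}=\kappa\,q_0q_1$ on $C$, and so $\varepsilon(v)=1$.

The second assertion follows because the bijection \eqref{eq:restriction} is equivariant.
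\end{proof}

\subsection{Action of $V$ on $H^2(Y,T_Y)$}

We fix an integer $k$ with $1\leq k\leq8$, and choose $k$ curves $C_1,\dots,C_k$ among the $C_g$ with $g\in G_0$. As in \S\ref{sec:prelim}, we denote by $E$ their union, by $\rho\colon X\to Y$ their contraction, and by $P_1,\dots,P_k$ the singular points of $Y$. The group $V$ acts on $Y$ and fixes each $P_j$.

\begin{theorem}\label{thm:vanishing}
The $V$-module $H^2(Y,T_Y)$ is a quotient of $W^{\oplus k}$. In particular, $H^2(Y,T_Y)^V=0$.
\end{theorem}

\begin{proof}
Let $N_j$ be the normal bundle of $C_j$. The equivariant exact sequence
\[0\to T_X(-\log E)\to T_X\to\bigoplus_{j=1}^kN_j\to0\]
and Proposition~\ref{prop:H2} show that $H^2(X,T_X(-\log E))$ is a quotient of $\bigoplus_jH^1(C_j,N_j)$. Each summand is stable under $V$ by Lemma~\ref{lem:stable}. Serre duality, adjunction and Proposition~\ref{prop:W} give isomorphisms of $V$-modules
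\[H^1(C_j,N_j)\simeq H^0(C_j,\omega_{C_j}\otimes N_j^{-1})^*\simeq H^0(C_j,\omega_X|_{C_j})^*\simeq W.\]
We conclude by Lemma~\ref{lem:tangent}.
\end{proof}

\begin{remark}
It is essential that $V$ preserves the curves one by one. A free orbit of four curves would contribute three copies of the regular representation to $\bigoplus_jH^1(C_j,N_j)$, hence nonzero invariants. This is also what allows $k$ to take every value from $1$ to $8$.
\end{remark}

\section{Smoothing of the contracted surface}\label{sec:smoothing}

We keep the surface $Y$ of \S\ref{sec:V}. We first describe its dualizing sheaf. We then glue the local smoothings \eqref{eq:model} into a formal deformation of $Y$, and show that this deformation is algebraic.

\subsection{The dualizing sheaf of $Y$}

\begin{proposition}\label{prop:Y}
The divisor $2K_Y$ is Cartier and ample, and $K_Y^2=16+k$. We have $h^0(Y,\omega_Y)=3$ and $h^1(Y,\omega_Y)=0$. The coherent sheaf $\omega_Y$ is generated by its global sections, including at the singular points.
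\end{proposition}

\begin{proof}
The form $(dz)^{\otimes2}$ is $\mu_4$-invariant, so $2K_Y$ is Cartier. Since $K_X\cdot C_j=2$ and $C_j^2=-4$, we have $\rho^*K_Y=K_X+\frac12E$, and
\[K_Y^2=16+2k-k=16+k.\]
If $Z\subset X$ is an irreducible curve not contained in $E$, then $\rho^*K_Y\cdot Z\geq K_X\cdot Z>0$. The Nakai--Moishezon criterion shows that $2K_Y$ is ample.

The values of $h^0$ and $h^1$ follow from \eqref{eq:rational}, Serre duality and Proposition~\ref{prop:persson}. The global sections generate $\omega_Y$ outside the $P_j$ because they generate $\omega_X$. By Lemma~\ref{lem:omega} and the bijectivity of \eqref{eq:restriction}, they span $\omega_{Y,P_j}/\mathfrak m\,\omega_{Y,P_j}$. They thus generate $\omega_Y$ at $P_j$ by Nakayama's lemma.
\end{proof}

\subsection{Construction of the family}

\begin{theorem}\label{thm:family}
There exists a flat projective scheme $\cY$ over $\C[[t]]$, with special fibre $Y$, such that, for each $j$, the completed local ring of $\cY$ at $P_j$ is isomorphic to the ring of invariants $\C[[u_1,u_2,u_3]]^{\{\pm1\}}$, with $t=u_1^2+u_2^2+u_3^2$.
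\end{theorem}

\begin{proof}
Lemma~\ref{lem:local} applies at each $P_j$, by Lemma~\ref{lem:stable} and Proposition~\ref{prop:W}. By pulling back a suitable Stein cover of $Y/V$, we obtain a finite cover of $Y$ by $V$-stable Stein open sets $U_\alpha$ with the following property: each $P_j$ lies in exactly one of them, and this one is equivariantly isomorphic to an open subset of the fibre $t=0$ of \eqref{eq:model}. The intersections $U_{\alpha\beta}$ with $\alpha\neq\beta$ are then smooth and Stein.

Put $B_n=\C[t]/(t^{n+1})$. We define a $V$-equivariant deformation $U_{\alpha,n}$ of $U_\alpha$ over $B_n$ as follows. It is induced by \eqref{eq:model} if $U_\alpha$ contains a singular point, and it is the trivial deformation otherwise. We now construct, by induction on $n$, equivariant $B_n$-isomorphisms
\[\theta_{\alpha\beta,n}\colon U_{\beta,n}|_{U_{\alpha\beta}}\to U_{\alpha,n}|_{U_{\alpha\beta}}\]
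which lift the preceding ones and satisfy the cocycle condition. For $n=0$, we take the identity maps.

Assume that the $\theta_{\alpha\beta,n-1}$ have been constructed. Since $U_{\alpha\beta}$ is smooth and Stein, $\theta_{\alpha\beta,n-1}$ can be lifted to $B_n$, and its lifts form an affine space under $H^0(U_{\alpha\beta},T_Y)$. The finite group $V$ acts on this affine space, so it has a fixed point. We choose such an equivariant lift for $\alpha<\beta$, and take its inverse for $\alpha>\beta$. The failure of the cocycle condition is then a $V$-invariant \v Cech $2$-cocycle with values in $T_Y$. The cover is acyclic, so this cocycle is a coboundary by Theorem~\ref{thm:vanishing}. By averaging over $V$, it is the coboundary of an invariant $1$-cochain. Correcting the lifts by this cochain gives the $\theta_{\alpha\beta,n}$.

Gluing, we obtain a compatible system of flat analytic deformations $Y_n$ of $Y$ over $B_n$. On the model \eqref{eq:model}, the square of the relative canonical bundle of the smooth locus is trivialized by $(du_1\wedge du_2\wedge du_3/dt)^{\otimes2}$. The direct image in $Y_n$ of the square of the relative canonical bundle of $Y_n\setminus\{P_1,\dots,P_k\}$ is therefore invertible. These line bundles form a compatible system lifting the ample bundle $\cO_Y(2K_Y)$. Hence each $Y_n$ is projective, and by GAGA the system comes from a system of polarized projective schemes over the rings $B_n$. By Grothendieck's algebraization theorem \cite[Th\'eor\`eme~5.4.5]{EGA}, such a system is the formal completion of a projective scheme $\cY$ over $\C[[t]]$. This scheme is flat because each $Y_n$ is flat over $B_n$, and its completed local rings at the $P_j$ are those of \eqref{eq:model}.
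\end{proof}

\section{Consequence for the degree of the canonical map}\label{sec:degree}

It remains to show that the generic fibre of $\cY$ inherits the properties established in Proposition~\ref{prop:Y}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=16$ is Proposition~\ref{prop:persson}. For $17\leq d\leq24$, we take $k=d-16$, and we let $S$ be the geometric generic fibre of the family $\cY$ of Theorem~\ref{thm:family}. An algebraic closure of $\C((t))$ is isomorphic to $\C$ as an abstract field, so we may regard $S$ as a complex projective surface.

\emph{Smoothness.} Every point of $\cY$ specializes to a closed point of $Y$. The family is smooth at the points of $Y$ other than the $P_j$, and the punctured spectrum of $\C[[u_1,u_2,u_3]]^{\{\pm1\}}$ is regular. So $\cY$ is normal, and regular outside the $P_j$. Its generic fibre is regular, hence smooth since the characteristic is $0$. The surface $S$ is connected because $h^0(S,\cO_S)\leq h^0(Y,\cO_Y)=1$.

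\emph{The canonical system.} The fibres of $\cY$ are Cohen--Macaulay. The relative dualizing sheaf $\omega$ is therefore flat over $\C[[t]]$ and compatible with base change \cite[\S\S3.5--3.6]{Conrad}, and we have an exact sequence
\[0\to\omega\xrightarrow{\ t\ }\omega\to\omega_Y\to0.\]
As $H^1(Y,\omega_Y)=0$, multiplication by $t$ is surjective on the finitely generated module $H^1(\cY,\omega)$, which is thus zero. It follows that $H^0(\cY,\omega)$ is a torsion-free module whose reduction modulo $t$ is $H^0(Y,\omega_Y)$, so it is free of rank $3$. This gives $p_g(S)=3$ and $q(S)=h^1(S,\omega_S)=0$.

By Proposition~\ref{prop:Y}, the cokernel of the evaluation map $\cO_{\cY}^{\oplus3}\to\omega$ restricts to zero on $Y$. Its support is a closed subset of $\cY$ which does not meet $Y$, and so it is empty. Hence $\omega_S$ is globally generated.

\emph{The degree.} The divisor class group of $\C[[u_1,u_2,u_3]]^{\{\pm1\}}$ has order $2$, so the reflexive hull $\mathcal L$ of $\omega^{\otimes2}$ is invertible. Its restriction to $S$ is $\omega_S^{\otimes2}$. Its restriction to the normal surface $Y$ agrees with $\cO_Y(2K_Y)$ outside finitely many points, hence everywhere. In a flat projective family, ampleness is an open condition and self-intersection numbers are constant. So $K_S$ is ample and
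\[K_S^2=K_Y^2=16+k=d.\]
The canonical map is therefore a morphism $\varphi_S\colon S\to\PP^2$ with $\varphi_S^*\cO(1)=\omega_S$. It is finite, of degree $K_S^2=d$.
\end{proof}

\begin{corollary}
Every integer $d$ with $1\leq d\leq24$ is the degree of the canonical map of a smooth complex projective surface of general type.
\end{corollary}

\begin{proof}
For $d=1$, we take a smooth quintic surface. For $2\leq d\leq9$, see \cite{MLP}, and for $10\leq d\leq15$, see \cite{FG} and \cite{Fallucca}. The remaining values are given by Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{List of notations}\label{sec:notations}

\begin{center}
\begin{tabular}{@{}lll}
$Q$ & the conic $x_1^2+x_2^2+x_3^2=0$ & \S\ref{sec:G}\\
$V$ & diagonal sign changes of determinant $1$, lifted to $X$ in \S\ref{sec:V} & \S\ref{sec:G}\\
$L_i$, $\ell_i$, $p_i$ & the eight tangent lines, their equations and points of contact & \S\ref{sec:G}\\
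$\cA$ & affine functions on $I=V\times\F_2$ & \S\ref{sec:G}\\
$\pi\colon X\to\PP^2$ & the Persson surface and its canonical map & \S\ref{sec:G}\\
$G$, $G_0$ & Galois group of $\pi$, and its subgroup fixing $y^{\one}$ & \S\ref{sec:G}\\
$C_g$ & the sixteen components of $\pi^{-1}(Q)$ & \S\ref{sec:G}\\
$W$ & sum of the three nontrivial characters of $V$ & \S\ref{sec:V}\\
$\rho\colon X\to Y$ & contraction of $k$ of the curves $C_g$, $g\in G_0$ & \S\ref{sec:V}\\
$\cY$ & smoothing of $Y$ over $\C[[t]]$ & \S\ref{sec:smoothing}
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem{Beauville} A.~Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem{Bin} N.~Bin, \emph{Some examples of algebraic surfaces with canonical map of degree 20}, C. R. Math. Acad. Sci. Paris 359 (2021).

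\bibitem{Brieskorn} E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968), 336--358.

\bibitem{Catanese} F.~Catanese, \emph{Singular bidouble covers and the construction of interesting algebraic surfaces}, Contemp. Math. 241 (1999), 97--120.

\bibitem{Conrad} B.~Conrad, \emph{Grothendieck Duality and Base Change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem{Fallucca} F.~Fallucca, \emph{Examples of surfaces with canonical map of degree 12, 13, 15, 16 and 18}, Ann. Mat. Pura Appl. 203 (2024).

\bibitem{FG} F.~Fallucca and C.~Gleissner, \emph{Some surfaces with canonical maps of degrees 10, 11, and 14}, Math. Nachr. 296 (2023).

\bibitem{GPR} C.~Gleissner, R.~Pignatelli and C.~Rito, \emph{New surfaces with canonical map of high degree}, Comm. Anal. Geom. 30 (2022).

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

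\bibitem{LP} Y.~Lee and J.~Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

\bibitem{MLP} M.~Mendes Lopes and R.~Pardini, \emph{On the degree of the canonical map of a surface of general type}, in: The Art of Doing Algebraic Geometry, Birkh\"auser, 2023.

\bibitem{Pardini} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991), 191--213.

\bibitem{Persson} U.~Persson, \emph{Double coverings and surfaces of general type}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 168--195.

\bibitem{Rito24} C.~Rito, \emph{A surface with canonical map of degree 24}, Internat. J. Math. 28 (2017).

\bibitem{Rito36} C.~Rito, \emph{Surfaces with canonical map of maximum degree}, J. Algebraic Geom. 31 (2022), 127--135.

\bibitem{Wahl} J.~Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.

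\end{thebibliography}

\end{document}
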